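\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Arithmetic $L$-functions as geometric $L$-functions\\ of a single hyperbolic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
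\maketitle

\begin{abstract}
We construct a hyperbolic flow with a principal bundle for the absolute Galois group of $\Q$. Its closed orbits correspond to the primes, and the orbit of $p$ has length $\log p$ and a Frobenius element as holonomy. Apart from ramified factors, all Dedekind zeta functions and all $L$-functions of Galois representations are then Ruelle $L$-functions of this one flow. We prove that the existence of the flow is equivalent to a zero-free strip common to all Dedekind zeta functions, which was recently established. The construction extends to arithmetic schemes and their \'etale fundamental groups. The flow can be realized by a H\"older time change of a geodesic flow and, for each $k$, by a $C^k$ Axiom~A vector field.

\medskip\noindent
2020 Mathematics Subject Classification: Primary 37C30, Secondary: 11R42, 11M26, 11M36, 14G10, 37D20.
\end{abstract}

\tableofcontents

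\bigskip
\begin{center}{\bf Introduction}\end{center}

Since the work of A.~Selberg \cite{Sel} and D.~Ruelle \cite{Ru} one attaches to a flow and a flat bundle $\rho$ the product
$$
L(s,\rho)=\prod_\ga\det\left(1-\rho(\ga)e^{-s\,l(\ga)}\right)^{-1}
$$
over the primitive closed orbits. It imitates the $L$-function of a Galois representation: the length $l(\ga)$ stands for $\log p$, and the holonomy $\rho(\ga)$ for the Frobenius at $p$. The imitation goes far. W.~Parry and M.~Pollicott proved the prime number theorem and the Chebotarev theorem for hyperbolic flows, see \cite{PP}. C.~McMullen \cite{McM} found links in the three-sphere which obey the Chebotarev law for all finite covers. A.~Deitmar \cite{De} gave, for locally symmetric spaces of higher rank, a determinant formula modelled on the one for the Hasse--Weil zeta function.

It has long been asked whether the analogy can be made an identity. M.~Berry and J.~Keating \cite{BK} call for a chaotic flow with periods $\log p$. C.~Deninger \cite{Den1} calls for a flow attached to every arithmetic scheme, with closed orbits for closed points and local systems for sheaves. In \cite{Den2} he constructs infinite dimensional systems in which a closed point corresponds to a whole packet of orbits. A.~Connes and C.~Consani \cite{CC} obtain orbits of length $\log p$ with Frobenius monodromy for abelian extensions, on a non-Hausdorff quotient of the adeles. Neither construction gives a hyperbolic flow. In discrete time the realization of zeta functions by shifts of finite type was studied by M.~Boyle and D.~Handelman \cite{BH}.

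There was a good reason for the lack of a hyperbolic example. The zeta function of such a flow has no zeros in a strip to the left of its first pole \cite{Hay,PP}, and the strip does not shrink in finite covers. The corresponding arithmetic statement became available only in 2026. It was proved for Dirichlet $L$-functions in \cite{OAI}, and for all Dedekind zeta functions by Cureton and Thorner \cite{CT}, see also B.~Liu \cite{Liu}.

We show that this is the only obstruction. For any Galois extension of a number field, finite or not, a common zero-free strip is equivalent to the existence of a H\"older suspension of a shift of finite type whose closed orbits, lengths and holonomies are exactly the primes, the logarithms of their norms and their Frobenius classes (Theorem~\ref{fields}). With \cite{CT} this gives one flow for $\bar\Q/\Q$. Every number field defines a finite cover of it, in which the orbits split as the unramified primes do. Likewise a normal arithmetic scheme has a flow whose covers have the Hasse--Weil zeta functions of its finite \'etale covers (Theorem~\ref{schemes}). The papers \cite{OAI,CT,Liu} are preprints. The equivalence and the general realization theorem behind it (Theorem~\ref{real}) do not depend on them.

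The central idea is to adjust an orbit of period $n$ by changing the flow only where a trajectory follows that orbit for at least $Dn$ steps, with $D$ large. Few trajectories do so. We show that a Chebotarev theorem with power saving survives all such changes, with one exponent for all finite quotients of a profinite group which need not be finitely generated. This lets us pair orbits with primes inductively. The method borrows the Mayer expansion of statistical mechanics and the cluster method of Goulden and Jackson \cite{GJ}. The cancellation at high frequency is an elementary relative of Dolgopyat's \cite{Dol}, and the covers are built by random lifts, as in the theory of expanders \cite{BL}.

This settles the question about orbits and holonomies, but it does not give Deninger's cohomology. The flow is a horseshoe rather than an Anosov flow, its models have finite smoothness, and it is built from the primes, so it yields no new zero-free region.

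\bigskip
\noindent{\bf Notation}

We write $\Sigma=A^\Z$ for the full shift on the four letters $A=\{0,1\}^2$, and $T$ for the shift map. The letters of $x\in\Sigma$ are $x_i=(x_i',x_i'')$. Let $\Sigma_N$ be the set of fixed points of $T^N$. The symbol $\E$ denotes a uniform average. A function $r$ is {\bf H\"older} with rate $\theta<1$ if $r(x)-r(y)=O(\theta^n)$ whenever $x_i=y_i$ for $|i|<n$.

An {\bf orbit} $\ga$ is a periodic orbit of $T$, and $|\ga|$ is its least period. For a real function $r$ we write $r(\ga)=\sum_{x\in\ga}r(x)$. For a map $c$ from $\Sigma$ to a group, $c(\ga)$ is the conjugacy class of $c(x)c(Tx)\cdots c(T^{|\ga|-1}x)$, $x\in\ga$.

For $r>0$ the {\bf suspension} $X_r$ is the quotient of $\Sigma\times\R$ by $(x,t+r(x))\sim(Tx,t)$, with the flow given by translation in $t$. Its closed orbits correspond to the orbits $\ga$ and have lengths $r(\ga)$. Let $c$ be a continuous map to a profinite group $G$. The suspension of $(x,g)\mapsto(Tx,g\,c(x))$ is a principal $G$-bundle $\tilde X$ over $X_r$, with holonomy $c(\ga)$ along $\ga$. The same definitions apply to any shift of finite type.

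We put $\li(x)=\int_2^x du/\log u$. We use the theorem of Fine and Wilf \cite{FW}: a word of length at least $d+d'$ with periods $d$ and $d'$ has period $\gcd(d,d')$.

\section{Corrections and lifts}

Fix $0<\beta\le1/2$. A small irrational number $\eps>0$ and a large integer $D$, both depending only on $\beta$, will be chosen in the next section. We start from the function
$$
r_0(x)=1+\eps\,x_0'\sum_{j\ge1}2^{-j}x_j',\qquad 1\le r_0\le 1+\eps .
$$

Let $W_m$ be the set of $x\in\Sigma$ which agree on $[0,Dm)$ with a periodic point of period at most $m$. That point is unique by Fine--Wilf, and we call its orbit $\ga_m(x)$. A {\bf correction} is a finite family $a=(a_m)$, where $a_m$ is a real function on the orbits of period at most $m$, such that
\begin{equation}\label{adm}
\sum_m\max(0,-\min a_m)\le1-\beta .
\end{equation}
Put $g_m(x)=a_m(\ga_m(x))$ on $W_m$ and $g_m=0$ elsewhere. Note that $g_m(\ga)=|\ga|a_m(\ga)$ for $m\ge|\ga|$. The {\bf provisional length}
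$$
\ell(\ga)=r_0(\ga)+\sum_{m<|\ga|}g_m(\ga)
$$
leaves out these terms. By (\ref{adm}) we have $\ell(\ga)\ge\beta|\ga|$. For $x\in\Sigma_N$ with orbit $\ga$ put $\ell_N(x)=(N/|\ga|)\ell(\ga)$.

A {\bf run} of $x$ is a finite interval on which $x$ has least period $d$, which has length at least $Dd$, and which cannot be extended on either side with period $d$. Its {\bf word} $w$ consists of its letters and the two adjacent ones. By Fine--Wilf, two runs of periods $d,d'$ which share $d+d'$ places are equal.

The runs of $x\in\Sigma_N$ are counted modulo translation by $N$. Each is described by its word and the place in $\Z/N$ where the word starts. A set $S$ of such data is {\bf compatible} if all its members occur in one $x\in\Sigma_N$. Let $U(S)\subset\Z/N$ be the set of places covered by its words. Then $S$ occurs in $x$ if and only if $x$ has certain prescribed letters on $U(S)$.

We say that a pair $(i,m)$ {\bf belongs} to a run if the run has period at most $m$ and contains $[i,i+Dm)$. Let $\alpha$ be the sum of $g_m(T^ix)$ over the pairs which belong to the run. It depends only on the word of the run.

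\begin{lemma}\label{runs}
Let $x\in\Sigma_N$ have orbit $\ga$. A pair $(i,m)$ belongs to at most one run of $x$. It belongs to one if and only if $T^ix\in W_m$ and $m<|\ga|$. Consequently
$$
\ell_N(x)=\sum_{i=0}^{N-1}r_0(T^ix)+\sum_{\text{runs of }x}\alpha ,
$$
and $\sum_S\max(0,-\alpha)\le(1-\beta)|U(S)|$ for every compatible set $S$.
\end{lemma}

\prf
Two runs to which $(i,m)$ belongs share $Dm\ge2m$ places and so coincide. Suppose $T^ix\in W_m$ and let $d=|\ga_m(T^ix)|$. If $m<|\ga|$, then $x$ does not have period $d$. Since $x$ is periodic, the maximal interval of period $d$ around $[i,i+Dm)$ is finite, and it is a run. If $m\ge|\ga|$, then $\ga_m(T^ix)=\ga$ by uniqueness, and the maximal interval is $\Z$. This proves the first assertions and the formula. The inequality follows from (\ref{adm}), because a pair $(i,m)$ which belongs to a member of $S$ has $i\in U(S)$.
\eop

\begin{lemma}\label{rare}
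Let $0<\vartheta<1$ and $\omega>0$. If $D$ is large enough, then for all $N$
$$
\sum_{S\ \mathrm{compatible}}2^{|S|}\vartheta^{|U(S)|}\le e^{\omega N}.
$$
\end{lemma}

\prf
Two runs of $x$ with periods in $[2^i,2^{i+1})$ share fewer than $2^{i+2}$ places. So their first $(D-4)2^i$ places form disjoint intervals. Summing over $i$, we see that at most $2|U|/(D-4)$ runs of $x$ lie in a given set $U\subset\Z/N$.

A run of period $d$ of $x\in\Sigma_N$ is shorter than $N+d$, since otherwise $x$ has period $d$. Hence its word has length $|w|\le2N$. Given $S$, choose a minimal $S_0\subset S$ with $U(S_0)=U(S)=:U$. Either $S_0$ is a single run or it covers each place at most twice. In both cases $\sum_{S_0}|w|\le2|U|$. The set $S_0$ determines the letters on $U$. For large $D$ the sets $S$ with a given $S_0$ therefore contribute at most
$$
3^{2|U|/(D-4)}\vartheta^{|U|}\le\vartheta^{|U|/2}\le\prod_{S_0}\vartheta^{|w|/4}.
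$$
So the whole sum is at most $\exp(N\sum_w\vartheta^{|w|/4})$, where $w$ ranges over all possible words of runs. There are at most $4^{n/D+3}$ such words of length $n$, and none if $n<D$. Thus $\sum_w\vartheta^{|w|/4}$ tends to $0$ as $D\to\infty$.
\eop

Now let $Q\to\bar Q$ be a surjection of finite groups. An irreducible unitary representation $(\pi,V_\pi)$ of $Q$ is {\bf new} if it does not factor through $\bar Q$. The kernel of the surjection then fixes no nonzero vector in $V_\pi$.

Suppose that $\hat c:\Sigma\to Q$ depends only on $x_0,\dots,x_{2k-1}$. Single out the two blocks of bits
$$
u=(x_i'')_{2k\le i<3k},\qquad v=(x_i'')_{3k\le i<4k}.
$$
The window $[i,i+2k)$ meets both blocks exactly for $k<i<3k$. The ordered product
$$
H_\pi(u,v)=\prod_{k<i<3k}\pi(\hat c(T^ix))
$$
is the kernel of an operator $H_\pi$ on $L^2(\{0,1\}^k,V_\pi)$, taken with the uniform probability measure. This operator depends on the remaining bits of $x_0,\dots,x_{6k-1}$. We call $\hat c$ {\bf good} if the average over these bits satisfies
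$$
\E\|H_\pi\|\le2^{-k/5}\qquad\text{for every new }\pi .
$$

\begin{lemma}\label{lift}
Every map $\bar c:\Sigma\to\bar Q$ which depends on finitely many $x_i$, $i\ge0$, has a good lift $\hat c:\Sigma\to Q$.
\end{lemma}

\prf
Let $\tilde c$ be $\bar c$ followed by a section of $Q\to\bar Q$, and let $k$ be large. Put
$$
\hat c(x)=\nu(x_0''\dots x_{2k-1}'')\,\tilde c(x),
$$
where the $4^k$ values of $\nu$ are independent and uniformly distributed in the kernel. We have
$$
\|H_\pi\|^4\le\tr(H_\pi H_\pi^*)^2=\E_{u,u_1,v,v_1}\tr\big(H_\pi(u,v)H_\pi(u_1,v)^*H_\pi(u_1,v_1)H_\pi(u,v_1)^*\big).
$$
The product on the right involves fewer than $8k$ windows. The window $i=2k$ of the first factor carries the word $uv$. If no other window carries this word, the average over $\nu(uv)$ is zero.

Another window of the first factor carries $uv$ with probability $2^{-2k}$. A window of one of the other factors is independent of $u$ or of $v$, so it carries $uv$ with probability at most $2^{-k}$. Hence, for some choice of $\nu$,
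$$
\sum_{\pi\ \rm new}\E\|H_\pi\|^4\le8k\,2^{-k}|Q|\le2^{-4k/5}.
$$
The lemma follows by H\"older's inequality.
\eop

A {\bf modification} of $\hat c$ at stage $m$, where $Dm\ge2k$, is a lift $c$ of $\bar c$ which depends only on $x_0,\dots,x_{Dm-1}$ and equals $\hat c$ outside $W_m$. Its {\bf provisional holonomy} is
$$
\hol(\ga)=\hat c(\ga)\ \text{ if }|\ga|\le m,\qquad\hol(\ga)=c(\ga)\ \text{ if }|\ga|>m .
$$
By Lemma~\ref{runs} it arises from the product of the $\hat c(T^ix)$ on replacing $\hat c$ by $c$ at those $i$ for which $(i,m)$ belongs to a run.

\section{The uniform prime orbit theorem}

\begin{theorem}\label{pot}
One can choose $\eps\le\beta$, $D$ and $\eta>0$, depending only on $\beta$, so that for every correction there is $h\in[5/4,3/2]$ with the following properties for $t\ge1$.
\begin{itemize}
\item[{\rm (a)}] We have $\#\{\ga:\ell(\ga)\le t\}=\li(e^{ht})+O(e^{(h-\eta)t})$, with an implied constant depending only on $\beta$.
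\item[{\rm (b)}] For every modification of a good lift and every new $\pi$ we have
$$
\sum_{\ell(\ga)\le t}\tr\pi(\hol(\ga))=O(e^{(h-\eta)t}),
$$
with an implied constant depending only on $\beta$, $k$ and $Q$.
\end{itemize}
\end{theorem}

The point is that $\eta$ is independent of $Q$, and that the constants are independent of the correction and of the modification.

\medskip
\prf
Write $s=\sigma+i\tau$, $z=4e^{-s}$ and $\Lambda=4^{\beta/4}<1.2$. For $\pi$ trivial or new, let $L(s,\pi)$ be the Euler product formed with $\ell$ and $\hol$. Then
$$
\log L(s,\pi)=\sum_{N\ge1}\frac{Z_N(s,\pi)}N,\qquad
Z_N(s,\pi)=\sum_{x\in\Sigma_N}e^{-s\ell_N(x)}\tr\pi\big(\hol(\ga)^{N/|\ga|}\big),
$$
where $\ga$ is the orbit of $x$.

Put $\tau_0=(\log\Lambda)/24$. Further constants will be chosen in the order $\kappa$, $R$, $\eta_0$, $\eps$, $\eta$, $D$. We work in the strip $|\sigma-\log4|\le\eta_0$, where $\eta_0\le(\log\Lambda)/4$. There $e^{\sigma(1-\beta)}\Lambda/4\le4^{-\beta/2}$, so for large $D$ Lemma~\ref{rare} gives
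\begin{equation}\label{sumS}
\sum_S2^{|S|}e^{\sigma(1-\beta)|U(S)|}(\Lambda/4)^{|U(S)|}\le e^{\eta_0N/4}.
\end{equation}
We shall also use the inequality
\begin{equation}\label{min}
\min(4^{-n},y)\le(\Lambda/4)^n\,y^{\beta/4},\qquad y>0 .
\end{equation}

\medskip\noindent{\it New representations.}
For a set $S'$ of runs of $x$, let $f(x,S')$ be the summand of $Z_N$ computed with the runs in $S'$ only. That is, only these runs contribute their $\alpha$, and only in them is $\hat c$ replaced by $c$. By inclusion and exclusion the true summand equals
$$
\sum_{S\text{ occurs in }x}\ \sum_{S'\subset S}(-1)^{|S\setminus S'|}f(x,S').
$$
Fix $S'\subset S$ and sum over the $x$ with the prescribed letters on $U=U(S)$. The replaced factors $c(T^ix)$ are now constants.

Cut $\Z/N$ into $\lfloor N/6k\rfloor$ segments of length $6k$ and a remainder. In each segment call the bits of $u$ and $v$ active, and fix all other bits. This fixes $\sum_i r_0(T^ix)$. The average over the active bits is the trace of an ordered product. It consists of unitary matrices and, for each segment $I$, a factor
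$$
\E_{u,v}\ b_1(u)H(u,v)b_2(v),\qquad\|b_1(u)\|,\|b_2(v)\|\le1 .
$$
Here $b_1$ collects the windows which meet $u$ but not $v$, together with the conditions imposed on $u$, and likewise $b_2$. The norm of the factor is at most the probability that $u$ and $v$ satisfy their conditions. It is also at most $\|H\|$.

If $|U\cap I|<2k$, then no factor of $H$ has been replaced, so $H=H_\pi$. Otherwise $4^{-|U\cap I|}\le2^{-k/5}$. We now average over the inactive bits, which are independent for different segments. In both cases $I$ contributes at most $\min(4^{-|U\cap I|},2^{-k/5})$. By Lemma~\ref{runs}, (\ref{min}) and (\ref{sumS}) we obtain
\begin{equation}\label{new}
|Z_N(s,\pi)|\le\dim\pi\cdot2^{\beta k/20}\,2^{-\beta N/120}\,e^{5\eta_0N/4}.
\end{equation}
This holds for all $\tau$. For small $\eta_0$ it decays exponentially in $N$.

\medskip\noindent{\it High frequencies.}
From now on $\pi=1$. A {\bf bond} is a pair $(i,j)$ with $i\in\Z/N$ and $j\ge1$. It occurs in $x$ if $x_i'=x_{i+j}'=1$. By Lemma~\ref{runs},
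\begin{equation}\label{mayer}
Z_N(s,1)=z^N\,\E_x\prod(1+b).
\end{equation}
The product is over the bonds and runs which occur in $x$, with $b=e^{-s\eps2^{-j}}-1$ for a bond and $b=e^{-s\alpha}-1$ for a run. We have $|b|\le|s|\eps2^{-j}$ for a bond, and $\prod_S|b|\le2^{|S|}e^{\sigma(1-\beta)|U(S)|}$ for a compatible set of runs.

Suppose $\eps|\tau|\ge\tau_0$ and put $\lambda=2\eps|\tau|$. Let $k_0$ be a large absolute constant. For this step let $k\ge k_0$ be minimal with $\lambda\le2^k$. Let $M$ be the operator with kernel $e^{i\lambda XY}$, where $X$ and $Y$ are uniform in $2^{-k}\Z\cap[0,1)$. Summing a geometric series we find, for $Y-Y_1=n2^{-k}\ne0$,
$$
|\E_Xe^{i\lambda X(Y-Y_1)}|<\min\big(1,\ 2^{k+2}/(\lambda|n|)\big).
$$
Apply Schur's test to $M^*M$. It gives $\|M\|^2=O(k2^{-k})$ if $k>k_0$, and $\|M\|<1$ on the compact range $2\tau_0\le\lambda\le2^{k_0}$. So $\|M\|\le e^{-2\kappa k}$ in all cases, with some $\kappa\in(0,1)$ depending only on $\tau_0$. Expanding $e^{-2\sigma\eps XY}$ in a power series, we see that the kernel $e^{-2s\eps XY}$ has norm at most $e^{2\sigma\eps}\|M\|\le e^{-\kappa k}$, provided $\eps$ is small.

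Choose an integer $R\ge2$ with $2^{1-R}\le\kappa':=\beta\kappa/(16R+16)$. In (\ref{mayer}) multiply out the factors of the runs and of the bonds with $j>Rk$. Each resulting term prescribes certain bits. Cut $\Z/N$ into segments of length $(2R+2)k$ and a remainder. In each segment take as active the bits $x_i'$ at the $2k$ middle places. They form two adjacent blocks $u,v$ of length $k$.

A bond with $j\le Rk$ which touches an active bit stays inside its segment. The bonds between $u$ and $v$ give exactly the factor $e^{-2s\eps XY}$, where $X$ and $Y$ are the binary fractions read from the midpoint outwards. All other factors have modulus at most $1$ and involve at most one block. As before, a segment $I$ contributes at most $\min(4^{-|U\cap I|},e^{-\kappa k})$. The sum over the sets of long bonds costs at most
$$
\exp\Big(N\sum_{j>Rk}|s|\eps2^{-j}\Big)\le\exp(N2^{k-Rk})\le e^{\kappa'N}.
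$$
With (\ref{min}) and (\ref{sumS}) we get
\begin{equation}\label{high}
|Z_N(s,1)|\le e^{\beta\kappa k/4}\,e^{-\kappa'N}e^{5\eta_0N/4}=O\big(|s|^{1/2}e^{-\kappa'N/2}\big)
\end{equation}
for small $\eta_0$. We now fix $\eta_0$.

\medskip\noindent{\it Low frequencies.}
Suppose $\eps|\tau|\le2\tau_0$. For small $\eps$ we have $\eps|s|\le3\tau_0$. Multiply out (\ref{mayer}) completely. A finite set $\mathcal S$ of bonds and runs gets the weight $\mathrm{wt}(\mathcal S)$, which is $\prod_{\mathcal S}b$ times the probability that $\mathcal S$ occurs. The span of a bond is $[i,i+j]$, and the span of a run is the interval covered by its word. Let $n(\mathcal S)$ be the number of places in the union of the spans. Since
$$
\sum_{j\ge1}|s|\eps2^{-j}\Lambda^{j+1}\le6\tau_0=(\log\Lambda)/4,
$$
it follows from (\ref{sumS}) that
\begin{equation}\label{span}
\sum_{\mathcal S}|\mathrm{wt}(\mathcal S)|\,\Lambda^{n(\mathcal S)}\le\Lambda^{N/2}.
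\end{equation}

A {\bf cut} of $\mathcal S$ is a gap between neighbouring places which no span crosses. Let $E_N$ be the total weight of the sets without a cut. Let $K_N$ be the total weight of those whose only cut is one given gap. Then $K_1=1$, and (\ref{span}) gives
$$
|E_N|\le\Lambda^{-N/2}\quad(N\ge1),\qquad|K_N|\le\Lambda^{-N/2}\quad(N\ge2).
$$
Weights multiply across cuts. So the sets with exactly $q\ge1$ cuts have total weight $\frac Nq\sum K_{n_1}\cdots K_{n_q}$, summed over $n_1+\dots+n_q=N$. Therefore
\begin{equation}\label{renew}
L(s,1)=\frac{e^{E(s)}}{F(s)},\qquad E(s)=\sum_N\frac{E_Nz^N}N,\qquad F(s)=1-\sum_NK_Nz^N .
\end{equation}
At first this is an identity of power series in $z$. But (\ref{sumS}) gives $Z_N(\sigma,1)\le|z|^Ne^{\eta_0N/4}$, so the Euler product converges for $\sigma\ge\log4+\eta_0/2$, with uniform bounds. The functions $E$ and $F$ are holomorphic and uniformly bounded in the present part of the strip. Hence (\ref{renew}) continues $L(s,1)$ to that part.

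Let $F_0$ be the function $F$ of the zero correction. It does not depend on $D$. The flow $X_{r_0}$ has the periods $1$ and $1+\eps$, whose ratio is irrational, so it is weakly mixing. By \cite[Chapter 6]{PP} its zeta function has a simple pole at its entropy $h_0$, and is holomorphic and nonzero at all other points with $\sigma\ge h_0$. We have $\log4/(1+\eps)\le h_0\le\log4$. Fix $\eps$ so small that $h_0$ is interior to the strip. Then fix $\eta>0$ so that the rectangle
$$
h_0-4\eta\le\sigma\le\log4+\eta_0,\qquad|\tau|\le2\tau_0/\eps
$$
lies in the strip and contains no zero of $F_0$ except $h_0$.

For $N<D$ no run contributes to $K_N$. Hence $F\to F_0$ as $D\to\infty$, uniformly on the rectangle and in the correction. Fix $D$ large. By Rouch\'e's theorem $F$ has exactly one zero $h$ in the rectangle, and $|h-h_0|<\eta$. It is real because $F(\bar s)=\overline{F(s)}$. By the maximum principle $|F(s)/(s-h)|$ is uniformly bounded above and below.

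\medskip\noindent{\it Counting.}
Combine (\ref{new}), (\ref{high}) and (\ref{renew}) with Cauchy's estimate. The functions
$$
\frac{L'}{L}(s,1)+\frac1{s-h}\qquad\text{and}\qquad\frac{L'}{L}(s,\pi),\quad\pi\text{ new},
$$
are holomorphic and $O(|s|^{1/2})$ for $\sigma\ge h-2\eta$, with constants as in the theorem. Let $\Psi_\pi(y)$ be the sum of $\ell(\ga)\tr\pi(\hol(\ga)^n)$ over the pairs $(\ga,n)$ with $e^{n\ell(\ga)}\le y$. Mellin inversion and a shift of the contour give
$$
\int_1^y\Psi_\pi(u)\,du=\frac{\delta_{\pi,1}\,y^{h+1}}{h(h+1)}+O(y^{h+1-2\eta}).
$$
The function $\Psi_1$ is increasing, and the increments of $\Psi_\pi$ are at most $\dim\pi$ times those of $\Psi_1$. Differences with step $y^{1-\eta}$ therefore give $\Psi_\pi(y)=\delta_{\pi,1}y^h/h+O(y^{h-\eta})$. Since $\ell\ge\beta$, the terms with $n\ge2$ contribute $O(y^{h/2}\log y)$. The theorem follows by partial summation.
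\eop

\section{The construction of the flow}

\begin{theorem}\label{real}
Let $G$ be a second countable profinite group and $P$ a countable set. For each $p\in P$ let a number $l(p)>0$ and a conjugacy class $\Fr(p)$ of $G$ be given. Assume that there is $\delta>0$ such that, for every finite continuous quotient $Q$ of $G$ and every conjugacy class $C$ of $Q$,
\begin{equation}\label{cheb}
\#\{p:\ l(p)\le t,\ \Fr(p)\text{ maps to }C\}=\frac{|C|}{|Q|}\li(e^t)+O_Q(e^{(1-\delta)t}).
\end{equation}
Then there are a H\"older function $r>0$ on $\Sigma$, depending only on the $x_i$ with $i\ge0$, a continuous map $c:\Sigma\to G$, and a bijection $p\mapsto\ga_p$ from $P$ onto the set of orbits, such that
$$
r(\ga_p)=l(p)\qquad\text{and}\qquad c(\ga_p)=\Fr(p)\qquad\text{for all }p\in P .
$$
\end{theorem}

\prf
Write $G=\varprojlim Q_n$ with finite quotients $Q_n$ and $Q_0=1$. List $P$ as $p_1,p_2,\dots$ by increasing $l$. By (\ref{cheb}) we can choose $\beta\in(0,1/2]$ with
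\begin{equation}\label{beta}
l(p_j)\ge12\beta(1+\log_2j)\qquad\text{for all }j.
\end{equation}
Take $\eps,D,\eta$ from Theorem~\ref{pot}. Given a correction, list the orbits as $\ga_1,\ga_2,\dots$ by increasing provisional length, breaking ties by a fixed rule. Decrease $\delta$ so that it is less than half of its original value and less than $\eta/2$. Then $\li(e^{l(p_j)})$ and $\li(e^{h\ell(\ga_j)})$ are both $j+O(j^{1-\delta})$. For large $j$ it follows, uniformly in the correction, that
\begin{equation}\label{rank}
\begin{aligned}
h\,\ell(\ga_j)&=l(p_j)+O(j^{-\delta}),\\
l(p_i)&=l(p_j)+O(j^{-\delta/2})\qquad\text{if }|i-j|\le j^{1-\delta/2}.
\end{aligned}
\end{equation}

We shall pair $\ga_j$ with $p_{\ph(j)}$, for a permutation $\ph$ which moves each index by little. Call a sequence $(C_j)$ of conjugacy classes of $Q$ {\bf $B$-regular} if
$$
\Big|\#\{j\le J:C_j=C\}-\frac{|C|}{|Q|}J\Big|\le BJ^{1-\delta}\qquad\text{for all }J\text{ and }C .
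$$
If $\ph$ is injective on $[1,J]$, its {\bf defect} $\Delta(J)$ is the least integer $\Delta\ge0$ with $[1,J-\Delta]\subset\ph([1,J])\subset[1,J+\Delta]$. Note that $|\ph(j)-j|\le\max(\Delta(j-1),\Delta(j))$.

\begin{lemma}\label{greedy}
Let $(C_j)$ and $(C_i^*)$ be $B$-regular, and let $\ph$ be injective on $[1,J_0]$ with $\Delta(J_0)\le BJ_0^{1-\delta}$. For $j>J_0$ let $\ph(j)$ be the least index $i$, not used before, with $C_i^*=C_j$. Then $\Delta(J)\le B'J^{1-\delta}$ for all $J\ge J_0$, where $B'$ depends only on $B$, $Q$ and $\delta$.
\end{lemma}

\prf
Fix $C$ and put $\mu=|C|/|Q|$. Let $n(i)$ be the number of indices $i'\le i$ with $C^*_{i'}=C$, and let $u(J)$ be the number of indices of this class in $\ph([1,J])$. We have $|u(J_0)-n(J_0)|\le\Delta(J_0)$, and $u(J)-u(J_0)$ counts the $j\in(J_0,J]$ with $C_j=C$. Hence $u(J)=\mu J+O(J^{1-\delta})$.

Suppose an index $i$ of class $C$ is used at a step in $(J_0,J]$. Then all smaller indices of that class are used too, so $n(i)\le u(J)$. This gives first $i=O(J)$ and then $i\le J+O(J^{1-\delta})$.

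Suppose $i\le J$ has class $C$ and is unused after step $J$. Then $i>J_0-\Delta(J_0)$, and every used index of class $C$ is less than $i$ or at most $J_0+\Delta(J_0)$. So $u(J)\le n(i)+2\Delta(J_0)$, which gives $i\ge J-O(J^{1-\delta})$.
\eop

\noindent{\it The stages.}
Let $m_0$ be large and put $J_m=\lfloor e^{\beta m/2}\rfloor$. We set $a_m=0$ for $m<m_0$ and proceed in stages $m=m_0,m_0+1,\dots$. At the start of stage $m$ we have a correction $(a_{m'})_{m'<m}$. By Theorem~\ref{pot} at least $J_m$ orbits have $\ell(\ga)\le\beta m$. An orbit with $\ell(\ga)\le\beta m$ has period at most $m$, so its provisional length involves only stages before $m$. Thus $\ga_1,\dots,\ga_{J_m}$ and their provisional lengths will never change again.

In stage $m$ we first extend $\ph$ to $[1,J_m]$. In stage $m_0$ we take $\ph(j)=j$. The rule for later stages is given below, and it will ensure that
\begin{equation}\label{defect}
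\Delta(J)\le J^{1-\delta/2}\qquad\text{for all }J .
\end{equation}
Then we put $h_m=l(p_{J_m})/\ell(\ga_{J_m})$ and define $a_m$ by
\begin{equation}\label{defa}
\ell(\ga_j)+|\ga_j|\sum_{|\ga_j|\le m'\le m}a_{m'}(\ga_j)=\frac{l(p_{\ph(j)})}{h_m}\qquad(j\le J_m),
\end{equation}
with $a_m=0$ on all other orbits. By (\ref{rank}) we have $1\le h_m\le2$.

We must check (\ref{adm}). In stage $m_0$ we have $\ell(\ga)=r_0(\ga)\le(1+\beta)|\ga|$. There are at least $2^n$ orbits of period at most $n$, so $|\ga_j|\le2(1+\log_2j)$. Now (\ref{beta}) and (\ref{defa}) give $a_{m_0}\ge3\beta-(1+\beta)=-(1-2\beta)$.

Let $m>m_0$, and let $h$ belong to the correction at the start of stage $m$. By (\ref{rank}) both $h_m$ and $h_{m-1}$ equal $h+O(J_{m-1}^{-\delta})$. For $j\le J_{m-1}$ we get
$$
|\ga_j|\,a_m(\ga_j)=l(p_{\ph(j)})\,(h_m^{-1}-h_{m-1}^{-1})=O(mJ_{m-1}^{-\delta}).
$$
For $J_{m-1}<j\le J_m$ we get, from (\ref{rank}) and (\ref{defect}),
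$$
|\ga_j|\,a_m(\ga_j)=l(p_{\ph(j)})/h_m-\ell(\ga_j)=O(J_{m-1}^{-\delta/2}).
$$
Hence
\begin{equation}\label{small}
\max|a_m|+|h_m-h_{m-1}|=O(e^{-\beta\delta m/4})\qquad(m>m_0),
\end{equation}
with a constant independent of $m_0$. Choose $m_0$ so large that these bounds add up to at most $\beta$. Then (\ref{adm}) holds at every stage.

\medskip\noindent{\it The rule for $\ph$.}
Along with the stages we choose numbers $m_0<m_1<\dots$ and compatible maps $c_n:\Sigma\to Q_n$, where $c_n$ is defined at the end of stage $m_n$. In the stages $m_n<m\le m_{n+1}$ we let $\ph(j)$ be the least unused $i$ such that $\Fr(p_i)$ maps to $c_n(\ga_j)$. We also have a constant $B_n$ such that $\Delta(J)\le B_nJ^{1-\delta}$ for as long as this rule is followed. For $n=0$ the rule gives $\ph(j)=j$, and $B_0=0$.

Given $c_n$ and $B_n$, choose a good lift $\hat c_{n+1}$ of $c_n$ by Lemma~\ref{lift}. We claim that there is $B\ge B_n$ such that the sequence $(\hol(\ga_j))$ in $Q_{n+1}$ is $B$-regular for every correction and every modification of $\hat c_{n+1}$. By orthogonality of characters it suffices to bound the sums of $\tr\pi(\hol(\ga))$ for nontrivial irreducible $\pi$. For new $\pi$ this is Theorem~\ref{pot}(b). Any other $\pi$ is new for some $Q_{n'}$ with $n'\le n$, and it is evaluated on $c_{n'}(\ga)$. This class differs from the provisional holonomy of level $n'$ only for the finitely many orbits with $|\ga|\le m_{n'}$, so Theorem~\ref{pot}(b) applies again. Part (a) turns these bounds in terms of $t$ into bounds in terms of $J$, and the claim follows. By (\ref{cheb}) we may assume that the images of the $\Fr(p_i)$ are $B$-regular too.

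Let $B_{n+1}$ be the constant $B'$ of Lemma~\ref{greedy}. Only now choose $m_{n+1}>m_n$. Take it so large that $\hat c_{n+1}$ can be modified at stage $m_{n+1}$, and that $B_{n+1}J^{1-\delta}\le J^{1-\delta/2}$ for $J\ge J_{m_{n+1}}$.

At the end of stage $m=m_{n+1}$ we know inductively that $\Fr(p_{\ph(j)})$ maps to $c_n(\ga_j)$ for all $j\le J_m$. For each such $j$ pick a point of $\ga_j$, and consider the set of $x$ which agree with it on $[0,Dm)$. This set lies in $W_m$ and contains no other point of period at most $m$. On it multiply $\hat c_{n+1}$ from the left by an element of the kernel of $Q_{n+1}\to Q_n$, chosen so that the holonomy of $\ga_j$ becomes the image of $\Fr(p_{\ph(j)})$. This is possible because a conjugacy class of $Q_{n+1}$ maps onto a conjugacy class of $Q_n$.

The result is a modification $c_{n+1}$, and $\hol(\ga_j)=c_{n+1}(\ga_j)$ for $j>J_m$. So the new rule for $\ph$ is that of Lemma~\ref{greedy}, with $C_j=\hol(\ga_j)$ and $J_0=J_m$. At each later stage we apply the lemma to the current correction. It gives $\Delta(J)\le B_{n+1}J^{1-\delta}$, and with it (\ref{defect}).

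\medskip\noindent{\it The limit.}
Every orbit occurs among the $\ga_j$, since only finitely many orbits have provisional length below a given bound. By (\ref{defect}) the map $\ph$ is a permutation. By (\ref{small}) the $h_m$ have a limit $h_\infty$. Put
$$
r=h_\infty\Big(r_0+\sum_mg_m\Big),\qquad c=\varprojlim c_n .
$$
Then $r\ge\beta$. It is H\"older by (\ref{small}), because $g_m$ depends only on $x_0,\dots,x_{Dm-1}$. Letting $m\to\infty$ in (\ref{defa}) gives $r(\ga_j)=l(p_{\ph(j)})$. The map $c$ is continuous. The classes $c(\ga_j)$ and $\Fr(p_{\ph(j)})$ agree in every $Q_n$, hence in $G$ by compactness.
\eop

\section{The $L$-functions of number fields and schemes}

Let $F$ be a number field and $\Omega/F$ a Galois extension with group $G$. A {\bf Frobenius element} at a prime $\mathfrak p$ of $F$ is an element of a decomposition group above $\mathfrak p$ which induces $y\mapsto y^{N\mathfrak p}$ on the residue field. This makes sense at ramified primes too.

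A {\bf hyperbolic model} of $\Omega/F$ consists of an irreducible shift of finite type, a positive H\"older function $r$, a continuous map $c$ to $G$, and a bijection $\mathfrak p\mapsto\ga_{\mathfrak p}$ from the primes of $F$ onto the orbits. We require that $r(\ga_{\mathfrak p})=\log N\mathfrak p$ and that $c(\ga_{\mathfrak p})$ is the class of a Frobenius element at $\mathfrak p$.

A finite extension $K/F$ inside $\Omega$ corresponds to an open subgroup $G_K$, and so to a finite cover $X_K=G_K\backslash\tilde X$ of the flow. The closed orbits of $X_K$ above $\ga_{\mathfrak p}$ correspond to the cycles of the holonomy on $G_K\backslash G$. A cycle of length $f$ gives an orbit of length $f\log N\mathfrak p$. If $\mathfrak p$ is unramified in $K$, these cycles are the primes of $K$ above $\mathfrak p$, and $f$ is the residue degree. So the Ruelle zeta function of $X_K$ is $\zeta_K(s)$, up to the factors at the ramified primes.

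\begin{theorem}\label{fields}
The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] There is $\sigma_0<1$ such that $\zeta_K(s)\ne0$ for $\Re s>\sigma_0$, for all finite extensions $K/F$ inside $\Omega$.
\item[{\rm (b)}] The extension $\Omega/F$ has a hyperbolic model on the full shift $\Sigma$.
\item[{\rm (c)}] The extension $\Omega/F$ has a hyperbolic model.
\end{itemize}
\end{theorem}

\prf
Assume (a) and let $K/F$ be finite Galois. The explicit formula of Lagarias and Odlyzko \cite{LO} expresses the error in the Chebotarev theorem for $K/F$ as a sum over zeros of $\zeta_K$. So the error in counting primes of norm at most $y$ is $O_K(y^{\sigma_0}\log^2y)$. Choose a Frobenius element at every prime. Only finitely many primes ramify in $K$, so (\ref{cheb}) holds with $l(\mathfrak p)=\log N\mathfrak p$ and $\delta=(1-\sigma_0)/2$. Theorem~\ref{real} gives (b), and (b) implies (c).

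Assume (c). We use the following theorem, see \cite{Hay} and \cite[Chapter 10]{PP}. If $r>0$ is H\"older with rate $\theta$ on a mixing shift of finite type with pressure function $\mathrm P$, then the reciprocal of the zeta function of $X_r$ is holomorphic in the half-plane
$$
\mathrm P(-\Re(s)\,r)<\tfrac12|\log\theta| .
$$
The same holds for an irreducible shift of period $q$. Indeed, passing to a mixing component of $T^q$ keeps the flow and multiplies both sides by $q$.

The zeta function of our model is $\zeta_F$, so $\mathrm P(-r)=0$, and $\mathrm P(-\sigma r)\le(1-\sigma)\max r$ for $\sigma\le1$. The action of $c$ on $G_K\backslash G$ is locally constant. Hence $X_K$ is again the suspension of a shift of finite type, under a function with the same rate $\theta$. On each irreducible component the pressure is at most that of the base, because the projection is finite-to-one. So the zeta function of $X_K$ has no zeros for
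$$
\Re s>1-\frac{|\log\theta|}{2\max r}.
$$
This bound is independent of $K$. Single Euler factors have neither zeros nor poles for $\Re s>0$, and (a) follows.
\eop

By \cite{OAI} no Dirichlet $L$-function vanishes for $\Re s>7/8$. This is (a) for the maximal abelian extension of $\Q$. By \cite{CT}, see also \cite{Liu}, we have
\begin{equation}\label{qrh}
\zeta_K(s)\ne0\quad\text{for }\Re s>31/32\text{ and every number field }K .
\end{equation}
The next two results rest on (\ref{qrh}).

\begin{corollary}\label{galois}
There are a flow $X_r$ and a principal $\Gal(\bar\Q/\Q)$-bundle over it with exactly one closed orbit $\ga_p$ for each prime $p$, of length $\log p$ and with a Frobenius element as holonomy. For every complex or $\ell$-adic Galois representation $\rho$, the Ruelle $L$-function
$$
\prod_\ga\det\big(1-\rho(c(\ga))\,e^{-s\,r(\ga)}\big)^{-1}
$$
has the same Euler factors as the $L$-function of $\rho$ at all unramified primes.
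\end{corollary}

The ramified factors are recovered by collapsing inertia. Identify the fibre of $\tilde X$ at a point of $\ga_p$ with $G$. The return map is right multiplication by a Frobenius element, which normalizes the corresponding inertia group $I_p$. So we may replace the fibre $G$ by $G/I_p$ all along $\ga_p$. This changes each $X_K$ only on finitely many closed orbits, and it is compatible with the maps between the $X_K$. The cycles of the Frobenius on $G_K\backslash G/I_p$ are the primes above $p$, with their residue degrees as lengths. The resulting branched cover therefore has exactly the zeta function $\zeta_K$.

\begin{theorem}\label{schemes}
Let $\mathcal Y$ be a normal integral scheme, flat and of finite type over $\Z$. There are a flow $X_r$ and a principal $\pi_1(\mathcal Y)$-bundle over it whose closed orbits correspond bijectively to the closed points $y$ of $\mathcal Y$, with length $\log Ny$ and holonomy $\Fr(y)$. The Hasse--Weil zeta function of every finite \'etale cover of $\mathcal Y$ equals the Ruelle zeta function of the corresponding cover of $X_r$.
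\end{theorem}

\prf
The group $\pi_1(\mathcal Y)$ is a quotient of the Galois group of a countable field, so it is second countable. Let $d=\dim\mathcal Y$, and let $F$ be the algebraic closure of $\Q$ in the function field. Let $(\pi,V)$ be a representation of a finite quotient of $\pi_1(\mathcal Y)$. The invariants $V^0$ of the geometric fundamental group of the generic fibre form an Artin representation of $F$. For almost all primes $\mathfrak p$ of $F$, the Lang--Weil form of the Chebotarev theorem, see \cite[Chapter 9]{KS} and \cite[Chapter 9]{Ser}, states that
$$
\sum_y\tr\pi(\Fr(y))=N\mathfrak p^{\,d-1}\tr(\Fr(\mathfrak p)\mid V^0)+O_\pi(N\mathfrak p^{\,d-3/2}).
$$
Here $y$ runs over the points above $\mathfrak p$ with the same residue field as $\mathfrak p$. The remaining closed points of norm at most $x$ lie above a prime of norm at most $x^{1/2}$, or above one of finitely many primes. Their number is $O(x^{d-1/2}\log x)$. We sum over $\mathfrak p$ and use (\ref{qrh}) as in the proof of Theorem~\ref{fields}. This gives
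$$
\sum_{Ny\le x}\tr\pi(\Fr(y))=\dim V^{\pi_1(\mathcal Y)}\,\li(x^d)+O_\pi(x^{d-1/32}\log^2x).
$$
So (\ref{cheb}) holds with $l(y)=d\log Ny$ and $\delta=1/(64d)$. Apply Theorem~\ref{real} and divide $r$ by $d$. The last assertion follows as for number fields, since now nothing ramifies.
\eop

\section{Geodesic and smooth models}

Let $r$ be as in Theorem~\ref{real}. We give two geometric forms of $X_r$. In both the principal bundle is carried along, so they apply to all flows $X_r$ of Corollary~\ref{galois} and Theorem~\ref{schemes}.

In the hyperbolic plane take five pairwise ultraparallel geodesics which are permuted by a rotation of order five. Let $\Gamma$ be generated by this rotation and the half-turn about the point of one of the geodesics nearest to the centre. Then $\Gamma\cong\Z/2*\Z/5$ is convex cocompact.

\begin{proposition}
The flow $X_r$ is a H\"older time change of the geodesic flow on the nonwandering set of $\Gamma\backslash PSL_2(\R)$.
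\end{proposition}

\prf
The translates of the five geodesics are dual to a five-valent tree, on whose oriented edges $\Gamma$ acts simply transitively. A geodesic with both ends in the limit set crosses them in a two-sided sequence, with four choices at each step. So the crossing vectors form a cross-section whose return map is the shift on $\Sigma$. The return time $t(x)$ lies between two positive constants. Hence the coding, its inverse and $t(x)$ are H\"older. Choose $\rho_0>0$ with $\rho_0t(x)<r(x)$, and a smooth $b\ge0$ of integral one supported in $(0,\min t)$. At time $u$ after the crossing $x$, run the new clock at the rate $\rho_0+(r(x)-\rho_0t(x))b(u)$.
\eop

\begin{theorem}
Let $k\ge1$. If $d$ is large enough, every closed manifold of dimension $2d+1$ carries a $C^k$ Axiom~A vector field whose nonwandering set consists of finitely many hyperbolic zeros and one basic set. On that set the flow is conjugate to $X_r$, with time preserved.
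\end{theorem}

\prf
Define $B:\R^d\to\R^d$ by $B(u_1,\dots,u_d)=(u_d/9,u_1,\dots,u_{d-1})$, so that $B^d=1/9$. For $a\in A$ let $e_a=(t_a,0,\dots,0)$, where $t_a$ runs through $1/9,3/9,5/9,7/9$. Put $f_a(u)=Bu+e_a$ and $I=[0,1]^d$. The sets $f_a(I)$ are disjoint. The formula
$$
\Phi(f_a(u),v)=(u,f_a(v)),\qquad u,v\in I,
$$
maps four disjoint boxes affinely onto four disjoint boxes and preserves orientation. By the disc theorem \cite{Pal}, $\Phi$ extends to a diffeomorphism of $\R^{2d}$ isotopic to the identity. The maximal invariant set in the boxes lies in their interior and is hyperbolic. It is identified with $\Sigma$ by
$$
u(x)=\sum_{i\ge0}B^ie_{x_i},\qquad v(x)=\sum_{i\ge1}B^{i-1}e_{x_{-i}} .
$$

If $n\ge0$ is the first index with $x_n\ne y_n$, then $|u(x)-u(y)|\ge9^{-n/d-2}$. Hence
$$
r(x)-r(y)=O\big(|u(x)-u(y)|^{d|\log\theta|/\log9}\big),
$$
where $\theta$ is the rate of $r$. Take $d$ so large that the exponent exceeds $k$. Whitney's theorem \cite{Wh}, applied with all derivatives prescribed to be zero, extends $r$ to a $C^k$ function on $\R^{2d}$.

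The mapping torus of $\Phi$ is diffeomorphic to $\R^{2d}\times S^1$, and so to an open subset of the given manifold. Let $Y$ be its suspension vector field and $Z$ the suspension of $\Sigma$. Let $V$ be a compact neighbourhood in which $Z$ is the maximal invariant set.

The trajectory of a point $q\in V\setminus Z$ leaves $V$ in forward or backward time. In a thin flow box along this piece of trajectory we find a smooth function $f_q$ with $Yf_q\ge0$ on $V$ and $Yf_q(q)>0$, by letting it decrease only outside $V$. A rapidly convergent positive combination $f$ of countably many $f_q$ has $Yf>0$ on $V\setminus Z$. Extend $f$ from a smaller neighbourhood of $Z$ to the manifold, so that it has only finitely many critical points outside $Z$, all nondegenerate. Patch $Y$ near $Z$ with the gradient of $f$ by a partition of unity. The resulting field $Y_1$ has $Y_1f>0$ away from $Z$ and the critical points. So its nonwandering set consists of $Z$ and these points.

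Finally let $b\ge0$ be smooth, of integral one and supported in $(0,1)$, and let $\rho_0=\frac12\min r$. Near $Z$, at height $t\in[0,1]$ above $(u,v)$, put
$$
\rho=\rho_0+(r(u,v)-\rho_0)\,b(t).
$$
Extend $\rho$ to a positive $C^k$ function on the manifold. A $C^1$ time change preserves hyperbolicity, and the return time of $Y_1/\rho$ on $\Sigma$ is $r$. So $Y_1/\rho$ is the required vector field.
\eop

Our construction uses that $\Sigma$ is totally disconnected. For a single Galois representation this should not be necessary.

\begin{conjecture}
Up to finitely many Euler factors, every Artin $L$-function is the Ruelle $L$-function of a $C^1$ Anosov flow on a closed manifold with a flat unitary bundle.
\end{conjecture}

\end{document}
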